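\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Clique}{\mathsf{Clique}}
\newcommand{\DomSet}{\mathsf{DomSet}}
\newcommand{\SetCov}{\mathsf{SetCov}}
\newcommand{\Biclique}{\mathsf{Biclique}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\paragraph}[1]{\par\medskip\noindent{\bf #1}\ }

\title{Clique and Dominating Set Are Inherently Enumerative:\\
Short Proofs from a Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chalermsook et al.\ (FOCS 2017) proved under Gap-ETH that exhaustive search is
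essentially optimal for Maximum Clique and Minimum Dominating Set, even if any
non-trivial approximation in terms of the optimum is acceptable. We give a
self-contained proof of this theorem with the same running-time bounds. Each
problem takes one explicit deterministic construction on a grid, analyzed in a
few lines. No label cover instance, probabilistic lemma, code or hash family is
needed.

We also recover their results on hereditary induced subgraphs, Balanced Biclique,
Induced Matching and Densest $k$-Subgraph. For the last three, a calculation on a
single clause replaces the counting lemma that the original proof imports.

Our reductions do not depend on the status of Gap-ETH, which recent preprints
report to be false. For example, they show that approximating Dominating Set
requires essentially exhaustive search if and only if solving it exactly does.
\end{abstract}

\section{Introduction}

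An \emph{FPT-approximation algorithm} may spend time $F(\OPT)\cdot N^{O(1)}$ on an
$N$-vertex graph, and its approximation ratio may be a function of the optimum
$\OPT$. For Maximum Clique, even a very modest guarantee would be interesting:
given a graph with a clique of size $q$, find a clique whose size tends to
infinity with $q$. For Minimum Dominating Set, one would like to find a dominating
set whose size is bounded by any function of the optimum at all. Whether such
algorithms exist was a long-standing question (see \cite{Mar08}).

Chalermsook, Cygan, Kortsarz, Laekhanukit, Manurangsi, Nanongkai and Trevisan
\cite{CCK} ruled out both under the Gap Exponential Time Hypothesis (Gap-ETH).
Their main theorem says that the two problems are \emph{inherently enumerative}:
\begin{itemize}
\item telling $\Clique(G)\ge q$ from $\Clique(G)<r$ takes time $N^{\Omega(r)}$,
however large $q$ is;
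\item telling $\DomSet(G)\le q$ from $\DomSet(G)>r$ takes time $N^{\Omega(q)}$,
however large $r$ is.
\end{itemize}

\paragraph{Our Results and Techniques.}
We prove both statements in full (Theorems~\ref{thm:clique} and~\ref{thm:domset}).
Both proofs write clauses into the cells of a $q$-dimensional grid.

For Clique, we spread the clauses evenly over $[t]^q$ and look at the $q$ slices
$\{z: z_i=1\}$. A slice is only a $1/t$ fraction of the grid, so its satisfying
assignments can be listed. Yet any $r$ slices together miss only a $(1-1/t)^r$
fraction, so $r$ consistent assignments satisfy nearly the whole formula.

For Dominating Set, we take all ways of filling $[r]^q$ with elements of a set
cover instance. Suppose that no $q$ sets form a cover. Then any $r$ sets have a
certificate of failure of constant size, namely a table that names, for each
$q$-tuple of them, an element they miss. We make these tables the vertices to be
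dominated. This step creates the whole gap.

We also give a short proof of the Clique versus Biclique theorem of \cite{CCK}
(Theorem~\ref{thm:biclique}) and derive the further applications given there. The
proof of the main theorem does not use this part.

\paragraph{Previous Works.}
Table~\ref{tab} lists the tools used by earlier proofs.

Our Clique reduction keeps the plan of \cite{CCK}, which combines a disperser
\cite{BS92,Zuc96} with the FGLSS graph \cite{FGLSS}. In \cite{CCK} the disperser
is sampled at random, verified by union bounds, and derandomized by exhaustive
search, and the reduction passes through label cover. We observe that the slices
of a grid already form a good enough disperser, so all these steps give way to one
count of cells. The independence of the coordinates of a grid is of course a
textbook fact, and \cite{Lae26} uses a similar indexing by words inside a more
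elaborate storage scheme. That note needs no gap in its hypothesis, but its
parameters give the exponent $\Omega(r^{1/4})$ instead of $\Omega(r)$.

For Dominating Set, Karthik, Laekhanukit and Manurangsi \cite{KLM19} weakened the
hypothesis to ETH. The closest work to ours is the simpler proof of Lin
\cite{Lin19}, recast with codes in \cite{KN21}. Lin already uses tables of
elements, which descend from Feige's hypercube system \cite{Fei98}. He builds a
perfect hash family from universal sets, makes one copy of the tables for each
hash function, and lets a set inspect the slice to which it is hashed. Our new
step is to require a set to pass the inspection at \emph{every} index. In the
soundness proof we may then number the $r$ given sets as we please, and the hash
family disappears. Guruswami and Ren \cite{GR26} also use small certificates of
failure as elements, together with perfect hashing. They, and independently Lin
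and Zheng \cite{LZ26}, reach nearly logarithmic ratios in the input size, which we
do not attempt. Splitting the variables into blocks is standard
\cite{CHKX06,PW10}.

For Biclique, \cite{CCK} subsamples a graph of Manurangsi \cite{Man17} and quotes
his bound on its number of bicliques. We keep the subsampling, and also his idea
of classifying a biclique by the unions of its two sides (see also \cite{MRS21}).
Our change is to sample from a product distribution on occurrences of variables.
The estimate then factors over the clauses, and the formula need not have bounded
degree.

\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l|l}
{\bf Reference} & {\bf Assumption} & {\bf Exponent} & {\bf Tools}\\\hline
\multicolumn{4}{c}{\bf Clique}\\\hline
\cite{CCK} & Gap-ETH & $\Omega(r)$ & label cover, random disperser, FGLSS graph\\
\cite{Lae26} & $k$-Clique Hypothesis & $\Omega(r^{1/4})$ & coded caching, polynomial encodings\\
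This paper & Gap-ETH & $\Omega(r)$ & FGLSS graph of grid slices\\\hline
\multicolumn{4}{c}{\bf Dominating Set}\\\hline
\cite{CCK} & Gap-ETH & $\Omega(q)$ & two label cover problems, hypercube system\\
\cite{KLM19} & ETH & $\Omega(q)$ & the same, with protocols and codes\\
\cite{Lin19,KN21} & ETH & $\Omega(q)$ & universal sets or codes, gap gadget, tables\\
\cite{GR26} & ETH & $\Omega(q/\log q)$ & sparse 2-CSP, perfect hashing, templates\\
This paper & ETH & $\Omega(q)$ & tables\\\hline
\end{tabular}
\caption{Proofs of total FPT inapproximability, with the exponent of $N$ in the
running-time lower bound.}
\label{tab}
\end{table}

\paragraph{Other Related Works.}
Recent preprints \cite{Ope26,Cla26,MP26} report subexponential-time algorithms for
3-SAT. These would refute ETH and Gap-ETH, and so make every theorem that assumes
either one vacuously true. We make no use of them. The lasting content of
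\cite{CCK} is its reductions, and those are what we simplify.
Appendix~\ref{app} applies our two constructions directly to graphs, with no
hypothesis on 3-SAT.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:enum} does the
running-time accounting once for all the reductions. The main theorem is proved in
Sections~\ref{sec:clique} and~\ref{sec:domset}. The rest of Section~\ref{sec:hard}
treats the other problems.

\section{Preliminaries}\label{sec:prelim}

We write $[t]=\{1,\dots,t\}$, and $N$ denotes the number of vertices of the graph
handed to an algorithm. The thresholds $q$ and $r$ are fixed integers. Constants
hidden in $O(\cdot)$ may depend on them, whereas those in $\Omega(\cdot)$ may not.

\subsection{FPT Approximation}

Let $f\colon\mathbb N\to[1,\infty)$ be computable. An \emph{$f$-FPT gap
approximation algorithm} receives an instance and an integer $k$, and runs in time
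$F(k)N^{O(1)}$ for a computable $F$. For a maximization problem it tells
$\OPT\ge k$ from $\OPT<k/f(k)$. For a minimization problem it tells $\OPT\le k$
from $\OPT>kf(k)$. A problem is \emph{totally FPT inapproximable} if there is no
such algorithm for any $f$, where for maximization we consider only $f(k)=o(k)$.

\subsection{List of Problems}

$\Clique(G)$ is the largest size of a clique in $G$. $\DomSet(G)$ is the smallest
size of a vertex set $D$ such that each vertex outside $D$ has a neighbor in $D$.
$\Biclique(G)$ is the largest $k$ for which $K_{k,k}$ is a subgraph of $G$, not
necessarily induced. For a non-empty family $\cS$ of subsets of a non-empty set
$U$, $\SetCov(U,\cS)$ is the least number of members of $\cS$ with union $U$, or
$\infty$ if there is no cover. The remaining problems are defined where they
appear.

\subsection{Gap Exponential Time Hypothesis}

Throughout, $\phi$ is a 3-CNF formula with $n$ variables and $m$ clauses. We call
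$\phi$ \emph{$\eps$-far} if every assignment falsifies more than $\eps m$ clauses.

\begin{hypothesis}[Gap-ETH \cite{Din16,MR17}]
There are constants $\delta_0,\Delta>0$ and $\eps\in(0,1)$ such that satisfiable
formulas with $m\le\Delta n$ cannot be told from $\eps$-far ones in time
$O(2^{\delta_0n})$ with error probability at most $1/3$.
\end{hypothesis}

Fix this $\eps$ and put $c=\delta_0/\Delta$. We use only the consequence that the
two cases cannot be told apart in time $O(2^{cm})$. By repeating literals and
discarding unused variables, we may assume that each clause has exactly three
literals and that $n\le3m$.

\section{FPT Inapproximability via Inherently Enumerative Problems}\label{sec:enum}

\begin{definition}[\cite{CCK}]
Let $\beta$ be a function tending to infinity. A maximization problem is
\emph{$\beta$-weakly inherently enumerative} if, for all large $r$ and all
$q\ge r$, no $O(N^{\beta(r)})$-time algorithm tells $\OPT\ge q$ from $\OPT<r$. For
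a minimization problem the condition is that, for all large $q$ and all $r\ge q$,
no $O(N^{\beta(q)})$-time algorithm tells $\OPT\le q$ from $\OPT>r$. If
$\beta(x)=\delta x$ for a constant $\delta>0$, the problem is \emph{inherently
enumerative}.
\end{definition}

The definition in \cite{CCK} uses the input length in place of $N$, and shifts the
thresholds by one for minimization. This affects only constant factors in the
exponents below.

Such a problem is totally FPT inapproximable. Indeed, suppose that an $f$-FPT gap
approximation algorithm runs in time $F(k)N^d$. For maximization, take a large $r$
with $\beta(r)\ge d$ and then $q$ with $q/f(q)\ge r$. For minimization, take a
large $q$ with $\beta(q)\ge d$ and $r=\lceil qf(q)\rceil$. In both cases the
algorithm with $k=q$ contradicts the definition.

\begin{lemma}\label{lem:time}
Assume Gap-ETH and fix $s\ge3/c$. Suppose that, for all large $m$, a reduction
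turns $\phi$ into a graph with $O(2^{m/s})$ vertices in time $O(2^{3m/s})$. Suppose
also that, with probability at least $0.9$, it sends satisfiable formulas to one
case of a promise problem and $\eps$-far formulas to the other. Then the promise
problem has no $O(N^{cs})$-time algorithm.
\end{lemma}

\begin{proof}
Run the reduction and then the algorithm, repeating the latter a constant number
of times if it is randomized. This tells satisfiable formulas from $\eps$-far ones
in time $O(2^{3m/s}+2^{cm})=O(2^{cm})$. Formulas with bounded $m$ are solved by
brute force.
\end{proof}

In each reduction below, the vertices come from a list of $O(2^{m/s})$ candidates,
and each candidate and each pair is processed in time polynomial in $m$. The bound
on the construction time is therefore automatic, and we need only count vertices.

\section{Hardness for Combinatorial Problems}\label{sec:hard}

\subsection{Maximum Clique}\label{sec:clique}

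\begin{theorem}\label{thm:clique}
Under Gap-ETH there are $\delta,\rho>0$ with the following property. For all
integers $q\ge r\ge\rho$, the cases $\Clique(G)\ge q$ and $\Clique(G)<r$ cannot be
told apart in time $O(N^{\delta r})$.
\end{theorem}

\begin{proof}
Let $t=\lfloor r/\ln(2/\eps)\rfloor$, and let $\phi$ have $m\ge t^q$ clauses.
Spread the clauses as evenly as possible over the cells of $[t]^q$, so that each
cell receives at most $2m/t^q$ of them. For $i\in[q]$, let $\phi_i$ consist of the
clauses in the slice $\{z:z_i=1\}$.

The vertices of $G$ are the pairs $(i,a)$, where $a$ is a satisfying assignment to
the variables of $\phi_i$. Join $(i,a)$ and $(j,b)$ if $i\ne j$ and $a,b$ agree on
their common variables.

\paragraph{Completeness.}
The $q$ restrictions of a satisfying assignment of $\phi$ form a clique.

\paragraph{Soundness.}
The members of an $r$-clique merge into one assignment that satisfies $r$
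different slices. Exactly $(1-1/t)^r\,t^q$ cells lie outside these slices, and
they hold at most $2me^{-r/t}\le\eps m$ clauses. So $\phi$ is not $\eps$-far.

\paragraph{Running Time Lower Bound.}
Each $\phi_i$ has at most $2m/t$ clauses, so $N\le q\,2^{6m/t}$. Apply
Lemma~\ref{lem:time} with $s=t/6=\Omega(r)$.
\end{proof}

Taking complements gives the same result for Maximum Independent Set.

\subsection{Dominating Set, Set Cover, and Hitting Set}\label{sec:domset}

\begin{theorem}\label{thm:domset}
Under Gap-ETH there are $\delta,\rho>0$ with the following property. For all
integers $r\ge q\ge\rho$, the cases $\DomSet(G)\le q$ and $\DomSet(G)>r$ cannot be
told apart in time $O(N^{\delta q})$.
\end{theorem}

\paragraph{The construction.}
Let $(U,\cS)$ be a set system. A \emph{table} is any map $T\colon[r]^q\to U$. For
$j\in[r]$, put
\[
T_j=\{T(z):\text{some coordinate of $z$ equals $j$}\}.
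\]
The graph $H$ consists of a clique on $\cS$ and $r+1$ copies of every table. A set
$S\in\cS$ is joined to the copies of $T$ if and only if $S$ intersects all of
$T_1,\dots,T_r$. There are no other edges.

\begin{lemma}\label{lem:table}
If $\SetCov(U,\cS)\le q$, then $\DomSet(H)\le q$. Otherwise $\DomSet(H)>r$.
\end{lemma}

\begin{proof}
{\bf Completeness.}
Let $S_1,\dots,S_q$ cover $U$, with repetitions allowed. They dominate $\cS$.
Suppose that none of them is joined to a table $T$. Then for each $i$ there is
$z_i\in[r]$ with $S_i\cap T_{z_i}=\emptyset$. The element $T(z_1,\dots,z_q)$ lies
in every $T_{z_i}$, and hence in no $S_i$, a contradiction.

\paragraph{Soundness.}
Suppose that no $q$ sets cover $U$, and let $D$ be a set of at most $r$ vertices.
Choose a list $S_1,\dots,S_r\in\cS$ that includes all of $D\cap\cS$. For each
$z\in[r]^q$, let $T(z)$ be an element outside $S_{z_1}\cup\dots\cup S_{z_q}$. Then
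$S_j\cap T_j=\emptyset$ for every $j$, so no $S_j$ is joined to $T$. One of the
$r+1$ copies of $T$ lies outside $D$, and it is not dominated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domset}]
Split the variables of $\phi$ into $q$ blocks of size at most $\lceil n/q\rceil$.
Let $U$ consist of the $m$ clauses and the numbers $1,\dots,q$. For each assignment
$a$ to a block $i$, put into $\cS$ the set consisting of $i$ and the clauses in
which $a$ makes a literal true. A cover by at most $q$ sets must use exactly one
set from each block, so it exists if and only if $\phi$ is satisfiable.

By Lemma~\ref{lem:table}, $\DomSet(H)\le q$ if $\phi$ is satisfiable, and
$\DomSet(H)>r$ if it is not. Moreover,
\[
N\le q\,2^{\lceil n/q\rceil}+(r+1)(m+q)^{r^q}=O(2^{3m/q}),
\]
because the second term is polynomial in $m$. Apply Lemma~\ref{lem:time} with
$s=q/3$.
\end{proof}

This completes the proof of the main theorem. Both reductions are deterministic,
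so deterministic Gap-ETH suffices to rule out deterministic algorithms. The second
reduction never uses $\eps$, so ETH suffices for it, as in \cite{KLM19,Lin19}.

Dominating Set is the special case of Set Cover in which the sets are the closed
neighborhoods, so that $|U||\cS|\le N^2$. Hence $\SetCov\le q$ cannot be told from
$\SetCov>r$ in time $O((|U||\cS|)^{\delta q/2})$. Exchanging sets and elements
gives the same bound for Hitting Set.

\subsection{Maximum Induced Subgraph with Hereditary Properties}

Let $\Pi$ be a class of graphs closed under taking induced subgraphs, and let
$A_\Pi(G)$ be the largest order of an induced subgraph of $G$ that lies in $\Pi$.
The next deduction is that of \cite{CCK}.

\begin{corollary}
Suppose that $\Pi$ contains all edgeless graphs but not all complete graphs, or
the reverse. Under Gap-ETH, computing $A_\Pi$ is weakly inherently enumerative.
\end{corollary}

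\begin{proof}
By complementation, assume that $\Pi$ contains all edgeless graphs but not $K_d$.
By Ramsey's theorem there is a number $R(d,r)$ such that every $K_d$-free graph of
at least that order has $r$ independent vertices. So $\Clique(G)\ge q$ gives
$A_\Pi(\overline G)\ge q$, while $\Clique(G)<r$ gives $A_\Pi(\overline G)<R(d,r)$.
As $R(d,r)$ does not depend on $q$, Theorem~\ref{thm:clique} applies.
\end{proof}

\subsection{Balanced Biclique, Induced Matching, and Densest $k$-Subgraph}

\begin{theorem}\label{thm:biclique}
Under Gap-ETH there are $\delta,\rho>0$ with the following property. For all
integers $q\ge r\ge\rho$, the cases $\Clique(G)\ge q$ and $\Biclique(G)<r$ cannot
be told apart in time $O(N^{\delta\sqrt r})$.
\end{theorem}

\begin{proof}
A \emph{position} is one of the $3m$ occurrences of literals in $\phi$. A
\emph{claim} is a position together with a value for its variable, so each clause
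has six claims. A claim is \emph{negative} if it makes its literal false. Two
claims \emph{conflict} if they give different values to the same variable. A set
of claims is \emph{legal} if it contains neither two conflicting claims nor all
three negative claims of a clause. Subsets of legal sets are legal.

Let $p$ be a power of $1/2$ with $3\le p\sqrt{\eps r}<6$. For large $r$ we have
$p\le1/2$. A \emph{random set} contains each claim independently with probability
$p$. Let $N=\lceil40q(1-p)^{-3m}\rceil$, and draw independent random sets
$X_1,\dots,X_N$. The graph $G$ has vertex set $[N]$, and distinct $i,j$ are
adjacent if $X_i\cup X_j$ is legal.

\paragraph{Completeness.}
The $3m$ claims that agree with a satisfying assignment form a legal set. Each
$X_i$ lies inside it with probability $(1-p)^{3m}$, and the indices for which this
happens form a clique. Their number is binomial with mean at least $40q$. By
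Chebyshev's inequality it is at least $q$ with probability at least $0.9$.

\paragraph{Soundness.}
Let $\phi$ be $\eps$-far. Call a pair $(A,B)$ of sets of claims \emph{compatible}
if no claim of $A$ conflicts with a claim of $B$. Say that $(X,Y)$ \emph{fits}
$(A,B)$ if $X$ is a legal subset of $A$, $Y$ is a legal subset of $B$, and
$X\cup\{b\}$ is legal for every $b\in B$. We show that, for each compatible
$(A,B)$ and independent random sets $X,Y$,
\begin{equation}\label{eq:fit}
\Pr[(X,Y)\text{ fits }(A,B)]\le(1-p)^{6m}(1-p^2)^{\eps m}.
\end{equation}

Fix a clause $C$, and let a subscript $C$ denote restriction to its six claims. If
one of $A,B$ has both claims at a position, then the other has neither. Hence
$|A_C|+|B_C|\le6$, and
\[
\Pr[X_C\subseteq A_C\text{ and }Y_C\subseteq B_C]
=(1-p)^{12-|A_C|-|B_C|}\le(1-p)^6.
\]
In each of the following cases, fitting imposes a condition on $(X_C,Y_C)$ whose
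probability is at most $(1-p)^6(1-p^2)$.
\begin{enumerate}
\item $|A_C|+|B_C|\le5$. The two inclusions then have probability at most
$(1-p)^7$.
\item $A_C$ (or $B_C$) has both claims at some position. In addition to the
inclusions, $X$ (or $Y$) must not contain both of these claims.
\item $A_C=B_C$ consists of the three negative claims. In addition to the
inclusions, $X$ must not contain both of the first two, because the third lies in
$B$.
\end{enumerate}
If none of the cases holds, then $A_C=B_C$ has one claim at each position, and one
of these claims makes its literal true. No two claims of $A\cap B$ conflict, so a
single assignment satisfies all such clauses. Therefore more than $\eps m$ clauses
fall under the three cases. The pairs $(X_C,Y_C)$ for different clauses are
independent, and multiplying their bounds gives \eqref{eq:fit}.

Now suppose that $i_1,\dots,i_r$ and $j_1,\dots,j_r$ are the two sides of a
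$K_{r,r}$ in $G$. Then $A=\bigcup_\ell X_{i_\ell}$ and $B=\bigcup_\ell X_{j_\ell}$
are compatible, and each of the $r$ pairs $(X_{i_\ell},X_{j_\ell})$ fits $(A,B)$.
Take a union bound over the at most $2^{12m}$ compatible pairs and the at most
$N^{2r}$ sequences of distinct indices. It gives
\[
\Pr[\Biclique(G)\ge r]\le2^{12m}N^{2r}(1-p)^{6mr}e^{-p^2\eps mr}
\le(41q)^{2r}\bigl(2^{12}e^{-9}\bigr)^m.
\]
Since $2^{12}e^{-9}<0.51$, this is below $0.1$ for large $m$.

\paragraph{Running Time Lower Bound.}
As $1-p\ge4^{-p}$ for $0\le p\le1/2$, we have $N=O(2^{6pm})$. Apply
Lemma~\ref{lem:time} with $s=1/(6p)=\Omega(\sqrt r)$.
\end{proof}

For completeness we include the deductions that \cite{CCK} draws from this
theorem. An \emph{induced matching} is a matching whose endpoints span no other
edge. \emph{Densest $k$-Subgraph} asks for $k$ vertices that span as many edges as
possible.

\begin{corollary}
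Under Gap-ETH, Maximum Balanced Biclique and Maximum Induced Matching are
$\Omega(\sqrt r)$-weakly inherently enumerative on bipartite graphs. Moreover,
Densest $k$-Subgraph has no $k^{o(1)}$-approximation in time $F(k)N^{O(1)}$, even
on graphs that contain a $k$-clique.
\end{corollary}

\begin{proof}
Let $G$ be an instance of the problem in Theorem~\ref{thm:biclique}. Take two
copies of $V(G)$, and write $v'$ for the second copy of $v$.

For Balanced Biclique, join $u$ to $v'$ if $u=v$ or $uv\in E(G)$. A $q$-clique of
$G$ gives a $K_{q,q}$. Conversely, in a $K_{2r,2r}$ we can choose $r$ vertices on
each side so that all $2r$ originals are distinct, and these form a $K_{r,r}$ in
$G$.

For Induced Matching, join $u$ to $v'$ if $u=v$ or $uv\notin E(G)$. A $q$-clique
of $G$ gives an induced matching of $q$ edges $vv'$. Conversely, if
$u_1v_1',\dots,u_{2r}v_{2r}'$ is an induced matching, then $u_1,\dots,u_r$ and
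$v_{r+1},\dots,v_{2r}$ form a $K_{r,r}$ in $G$.

Finally, a $K_{r,r}$-free graph on $k$ vertices has at most $C_rk^{2-1/r}$ edges,
where $C_r$ depends only on $r$ \cite{KST54}. Given a $k^{o(1)}$-approximation
that runs in time $F(k)N^d$, fix $r\ge\rho$ with $\delta\sqrt r\ge d$. For a large
enough $k=q$, the algorithm finds more than $C_rk^{2-1/r}$ edges whenever
$\Clique(G)\ge q$. So it separates the two cases of Theorem~\ref{thm:biclique}.
\end{proof}

\section{Conclusion and Discussions}

Both halves of the main theorem become simple for the same reason. The thresholds
$q$ and $r$ are constants, so we can afford a complete grid of dimension $q$, and
nothing has to be sampled or hashed.

Two limitations of \cite{CCK} remain. The Biclique reduction is randomized and
reaches only the exponent $\Omega(\sqrt r)$. The Clique reduction needs a constant
gap in its input. In view of Appendix~\ref{app} and \cite{Lae26}, it is natural to
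ask whether an $n^{\Omega(k)}$ lower bound for exact $k$-Clique already makes
Clique inherently enumerative.

\begin{thebibliography}{CHKX06}\small

\bibitem[BS92]{BS92}
P.~Berman and G.~Schnitger. On the complexity of approximating the independent set
problem. \emph{Information and Computation} 96(1), 1992.

\bibitem[CCK+17]{CCK}
P.~Chalermsook, M.~Cygan, G.~Kortsarz, B.~Laekhanukit, P.~Manurangsi,
D.~Nanongkai and L.~Trevisan. From Gap-ETH to FPT-inapproximability: Clique,
Dominating Set, and more. FOCS 2017. arXiv:1708.04218.

\bibitem[CHKX06]{CHKX06}
J.~Chen, X.~Huang, I.~Kanj and G.~Xia. Strong computational lower bounds via
parameterized complexity. \emph{J. Comput. Syst. Sci.} 72(8), 2006.

\bibitem[Cla26]{Cla26}
Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint,
hexagon:2610.00577, October 2026.

\bibitem[Din16]{Din16}
I.~Dinur. Mildly exponential reduction from gap 3SAT to polynomial-gap
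label-cover. ECCC TR16-128, 2016.

\bibitem[Fei98]{Fei98}
U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}
45(4), 1998.

\bibitem[FGL+96]{FGLSS}
U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra and M.~Szegedy. Interactive proofs
and the hardness of approximating cliques. \emph{J. ACM} 43(2), 1996.

\bibitem[GR26]{GR26}
V.~Guruswami and X.~Ren. Almost optimal FPT inapproximability for $k$-SetCover.
arXiv:2609.19685, 2026.

\bibitem[KLM19]{KLM19}
Karthik C.~S., B.~Laekhanukit and P.~Manurangsi. On the parameterized complexity
of approximating dominating set. \emph{J. ACM} 66(5), 2019.

\bibitem[KN21]{KN21}
Karthik C.~S. and I.~Livni-Navon. On hardness of approximation of parameterized
set cover and label cover: threshold graphs from error correcting codes.
SOSA 2021. arXiv:2009.02778.

\bibitem[KST54]{KST54}
T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an. On a problem of K.~Zarankiewicz.
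\emph{Colloquium Mathematicum} 3, 1954.

\bibitem[Lae26]{Lae26}
B.~Laekhanukit (editor). A note on total FPT-inapproximability of $k$-Clique from
the $k$-Clique Hypothesis. arXiv:2612.26260, 2026.

\bibitem[Lin19]{Lin19}
B.~Lin. A simple gap-producing reduction for the parameterized set cover problem.
ICALP 2019. arXiv:1902.03702.

\bibitem[LZ26]{LZ26}
B.~Lin and X.~Zheng. Near-logarithmic inapproximability of parameterized set
cover. arXiv:2609.19623, 2026.

\bibitem[Man17]{Man17}
P.~Manurangsi. Almost-polynomial ratio ETH-hardness of approximating densest
$k$-subgraph. STOC 2017.

\bibitem[Mar08]{Mar08}
D.~Marx. Parameterized complexity and approximation algorithms. \emph{The Computer
Journal} 51(1), 2008.

\bibitem[MP26]{MP26}
N.~Mazor and R.~Pass. Counting from geographic information retrieval: an
elementary refutation of ETH. ECCC TR26-347, 2026.

\bibitem[MR17]{MR17}
P.~Manurangsi and P.~Raghavendra. A birthday repetition theorem and complexity of
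approximating dense CSPs. ICALP 2017.

\bibitem[MRS21]{MRS21}
P.~Manurangsi, A.~Rubinstein and T.~Schramm. The strongish planted clique
hypothesis and its consequences. ITCS 2021. arXiv:2011.05555.

\bibitem[Ope26]{Ope26}
OpenAI. The Exponential Time Hypothesis is false. Preprint,
github.com/openai/math, October 2026.

\bibitem[PW10]{PW10}
M.~P\u{a}tra\c{s}cu and R.~Williams. On the possibility of faster SAT algorithms.
SODA 2010.

\bibitem[Zuc96]{Zuc96}
D.~Zuckerman. On unapproximable versions of NP-complete problems. \emph{SIAM J.
Comput.} 25(6), 1996.

\end{thebibliography}

\appendix
\section{FPT Inapproximability without Gap-ETH}\label{app}

The two constructions also apply when the input is a graph $G$, whose number of
vertices we denote by $n$. Part~(a) below could also be derived from the reduction
of \cite{Lin19}.

\begin{proposition}
The following equivalences hold unconditionally.
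\begin{enumerate}
\item[(a)] Dominating Set is inherently enumerative if and only if there is
$\gamma>0$ such that, for all large $k$, no $O(n^{\gamma k})$-time algorithm
decides whether $\DomSet(G)\le k$.
\item[(b)] Clique is inherently enumerative if and only if there are $\gamma>0$
and $\eta\in(0,1)$ such that, for all large $k$, no $O(n^{\gamma k})$-time
algorithm tells $\Clique(G)\ge k$ from $\Clique(G)<(1-\eta)k$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the ``only if'' directions, take $q=r=k$ in~(a), and take $q=k$,
$r=\lceil k/2\rceil$ and $\eta=1/2$ in~(b). We prove the converses.

(a) Let $q$ be large, let $r\ge q$, and put $k=qr^q$. Let $U=V(G)$, and let $\cS$
consist of all unions of $k/q$ closed neighborhoods, with repetitions allowed.
Then $\SetCov(U,\cS)\le q$ if and only if $\DomSet(G)\le k$. The graph $H$ of
Lemma~\ref{lem:table} has $N\le(r+2)n^{k/q}$ vertices and is built in time
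$O(n^{3k/q})$. For $q\ge3/\gamma$, an $O(N^{\gamma q})$-time algorithm for the gap
problem would thus decide whether $\DomSet(G)\le k$ in time $O(n^{\gamma k})$.

(b) Let $r$ be large, let $q\ge r$, and put $t=\lfloor r/\ln(1/\eta)\rfloor$ and
$k=t^q$. Form a graph on the pairs $(i,a)$, where $i\in[q]$ and $a$ maps the slice
$\{z\in[t]^q:z_i=1\}$ to $V(G)$. Join $(i,a)$ and $(j,b)$ if $i\ne j$ and
$a\cup b$ is a well-defined injective map onto a clique of $G$.

Writing a $k$-clique of $G$ into the grid gives a $q$-clique. Conversely, the maps
in an $r$-clique merge into one map on at least $(1-e^{-r/t})k\ge(1-\eta)k$ cells.
Any two of these cells lie in the union of two of the $r$ slices, so their images
are distinct and adjacent. Hence $\Clique(G)\ge(1-\eta)k$.

The new graph has $N=qn^{k/t}$ vertices and is built in time $O(n^{3k/t})$. For
$t\ge3/\gamma$, an $O(N^{\gamma t})$-time algorithm for the gap problem would
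contradict the assumption. Since $t=\Omega(r)$, the claim follows.
\end{proof}

\end{document}
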